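\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{defin}[equation]{Definition}
\newtheorem{ques}[equation]{Question}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
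\newcommand{\Nm}{\mathrm{N}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\title{A factorization formula for the $p$-adic Rankin $L$-function of two theta series of a real quadratic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Let $g$ and $h$ be cusp forms of weight one induced from the same real quadratic field $F$, and let $p\geq 5$ be a prime which is inert in $F$ and does not divide their levels. Hida's theory attaches a $p$-adic $L$-function to $(g,h)$, although $L(g\otimes h,s)$ has no critical value.\\
We show that this function is the product of two Deligne--Ribet $p$-adic $L$-functions of $F$, divided by an explicit algebraic multiple of the $p$-adic logarithm of the fundamental unit.\\
When $h$ is the dual of $g$, this answers a question of Rivero and Rotger.

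\tableofcontents

\section{Introduction}
In this paper we answer a question of Rivero and Rotger on the Artin formalism for Hida's $p$-adic Rankin $L$-function in weight one.

Let us first explain the question. Throughout, $p\geq 5$ is a prime, and $\C$ is identified with $\C_p$ by a fixed isomorphism of fields. The complex $L$-function of a direct sum of Galois representations is the product of the $L$-functions of the summands. When the sum has many critical values, one can hope to prove the $p$-adic analogue by comparing interpolation formulae. When it has none, its $p$-adic $L$-function is defined only as a limit along a deformation, and there is nothing to compare. The two basic results in this second situation are Gross's factorization of the Katz $p$-adic $L$-function \cite{Gr80} and Dasgupta's factorization of the $p$-adic $L$-function of the tensor square of a modular form \cite{Das}.

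Let $F$ be a quadratic field, with discriminant $D$ and character $\varepsilon_F$. If $\varphi$ is a Hecke character of $F$, we write $\varphi'$ for its conjugate under $\mathrm{Gal}(F/\Q)$. Let $g=\theta(\chi)$ and $h=\theta(\eta)$ be newforms of weight one and level prime to $p$, induced from finite-order characters $\chi$ and $\eta$ of $F$. Then
\begin{equation}\label{artin}
L(g\otimes h,s)=L(\chi\eta,s)\,L(\chi'\eta,s).
\end{equation}
For the dual form $g^*=\theta(\chi^{-1})$ this reads
\begin{equation}\label{artinad}
L(g\otimes g^*,s)=\zeta(s)\,L(\varepsilon_F,s)\,L(\psi,s),\qquad \psi=\chi/\chi'.
\end{equation}
Choose Hida families through $p$-stabilizations of $g$ and $h$, with members $g_k$ and $h_l$. Hida \cite{Hi88} interpolates the values $L(g_k\otimes h_l,s)$ in the range $l\leq s\leq k-1$, using the Petersson norm of $g_k$ as a period. At $k=l=1$ one obtains a function $L_p(g,h,s)$ on the space $\W$ of characters of $\Z_p^\times$. Its precise normalization is given in Definition \ref{defLp}. No point of $\W$ lies in the range of interpolation.

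\begin{ques}[{\cite[\S 6]{RR}}]\label{RRq}
Suppose that $F$ is imaginary and $p$ is split, or that $F$ is real and $p$ is inert. Is $L_p(g,g^*,s)$ the product of the $p$-adic $L$-functions of the three factors in \eqref{artinad}, up to a $p$-adic period?
\end{ques}

Rivero and Rotger treat the imaginary case. There the Hida family has complex multiplication, so the Rankin $L$-functions factor in every weight, and one can apply Gross's theorem. They leave the real case open. When $F$ is real, no $g_k$ with $k>1$ is induced from $F$, and the decomposition \eqref{artin} does not extend to the family.

From now on $F$ is real and $\fp=p\oo_F$ is prime. The characters $\chi$ and $\eta$ have mixed signature, so one of $\chi\eta$ and $\chi'\eta$ is totally even and the other is totally odd. Each of them has a Deligne--Ribet $p$-adic $L$-function, which we regard as a function on the whole of $\W$ (see Section \ref{secDR}). The character $\psi$ is totally odd, and it satisfies $\psi(\fp)=1$ and $\psi'=\psi^{-1}$. We put
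\begin{equation}\label{period}
P(g)=\frac{L(\psi,1)}{\pi^2}\,L_p(\varepsilon_F,1)
=\frac{L(\psi,1)}{\pi^2}\Bigl(1+\frac1p\Bigr)\frac{2h_F\log_p(u_F)}{\sqrt D},
\end{equation}
where $h_F$ is the class number and $u_F>1$ is the fundamental unit. The second equality is Leopoldt's formula, and $L(\psi,1)/\pi^2$ is a non-zero algebraic number. Thus $P(g)$ is obtained from $\pi^{-2}L(\Ad g,1)$ by replacing the non-critical factor $L(\varepsilon_F,1)$ with its $p$-adic counterpart. In Section \ref{secproof} we prove the following.

\begin{theo}\label{main}
Let $F$ be a real quadratic field in which $p$ is inert. Let $\chi$ and $\eta$ be finite-order Hecke characters of $F$ of mixed signature, unramified at $p$, and let $g=\theta(\chi)$ and $h=\theta(\eta)$. Then, as meromorphic functions on $\W$,
\[
L_p(g,h,s)=\frac{L_p(\chi\eta,s)\,L_p(\chi'\eta,s)}{P(g)}.
\]
\end{theo}

There is no hypothesis on the residual representations, on the conductors away from $p$, or on the class number. Taking $\eta=\chi^{-1}$ we obtain:

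\begin{theo}\label{mainad}
Question \ref{RRq} has a positive answer for real quadratic fields. More precisely,
\[
L_p(g,g^*,s)=\frac{\zeta_p(s)\,L_p(\varepsilon_F,s)\,L_p(\psi,s)}{P(g)}.
\]
\end{theo}

Two things were known about this function. Dasgupta's theorem splits off the factor $\zeta_p(s)$, and leaves the weight one specialization of the symmetric square $p$-adic $L$-function. Rivero and Rotger \cite[Theorem A]{RR} compute the values at $s=0$ and $s=1$ up to algebraic factors. For a general pair $(g,h)$ these values are the subject of a conjecture of Darmon, Lauder and Rotger \cite{DLR}, to which we return in Section \ref{secunits}.

The proofs of Gross and Dasgupta compare two explicit systems of units. No explicit units are known for a general totally even character of a real quadratic field, and we argue with congruences instead. After base change to $F$ and a twist, the family $g_k$ becomes a family $f_k$ of Hilbert cusp forms which is Eisenstein in weight one, with characters $1$ and $\psi$. The value $L(g_k\otimes h,k-m)$ occurs in the $f_k$-component of a product of two Hilbert Eisenstein series. The constant term of this product is a product of $L$-values of $\chi\eta$ and $\chi'\eta$. As the $p$-adic $L$-function of $\psi$ has a trivial zero, the Eisenstein component of the product has a pole at $k=1$, which must be cancelled by the cuspidal components. A computation with Galois representations shows that only $f_k$ can cancel it. This gives Theorem \ref{main} up to a constant which depends neither on $h$ nor on $s$. We compute the constant at $h=g^*$ and $s=1$, by improving the $p$-adic $L$-function in the manner of Greenberg--Stevens \cite{GS} and Hida \cite{Hi04}, and by applying the Gross--Stark formula.

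The principle that an Eisenstein congruence makes $L$-values factor is due to Mazur \cite{Maz}; see also \cite{Vat,GV}. Over $\Q$, factorizations of $p$-adic $L$-functions at Eisenstein points of the eigencurve have been proved with modular symbols, by Bella\"iche and Dasgupta \cite{BD} in critical slope, and by Shih--Wang \cite{SW} and Polo--Rivero \cite{PR} in weight one. Our use of products of Eisenstein series near a trivial zero follows Dasgupta, Darmon and Pollack \cite{DDP}. The uniqueness of the cuspidal family through the Eisenstein point is due to Betina, Dimitrov and Pozzi \cite{BDP} over $\Q$, and to Betina, Dimitrov and Shih \cite{BDS} for Hilbert modular forms; see also \cite{DPV}. We include a proof of the case we use, since we need it at an arbitrary tame level.

\section{Hecke characters of a real quadratic field}
Here we collect what we need about the right-hand side of Theorem \ref{main}. All Hecke characters have finite order and are unramified at $\fp$. We identify them with characters of $G_F$, so that uniformizers correspond to arithmetic Frobenius elements. A character has \emph{sign} $+1$ if it is totally even and sign $-1$ if it is totally odd. We let $K$ be a sufficiently large finite extension of $\Q_p$. The letter $S$ denotes a finite set of rational primes different from $p$. A superscript $S$ on a complex or $p$-adic $L$-function means that the Euler factors above $S$ are removed.

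\subsection{The $p$-adic $L$-functions}\label{secDR}
We write the group law of $\W$ additively and denote by $n^s$ the value of $s\in\W$ at $n\in\Z_p^\times$. In this way $\Z\subset\W$. Let $\W^{\pm}$ be the locus where $(-1)^s=\pm1$.

Let $\varphi$ have sign $\epsilon$ and conductor $\ff$. By Deligne and Ribet \cite{DR} there is a meromorphic function $L_p(\varphi,s)$ on $\W^{-\epsilon}$ such that
\begin{equation}\label{left}
L_p(\varphi,1-m)=(1-\varphi(\fp)p^{2m-2})\,L(\varphi,1-m)\qquad (m\geq1,\ (-1)^m=\epsilon).
\end{equation}
Its only possible pole is at $s=1$, for $\varphi=1$. For any complex $L$-function we write
\[
L^*(s)=\Gamma(s)^2(2\pi)^{-2s}L(s).
\]
If $w(\varphi)$ is the root number, the functional equation gives
\[
L^*(\varphi,r)=\tfrac14w(\varphi)(D\Nm\ff)^{1/2-r}L(\varphi^{-1},1-r)\qquad(r\geq1,\ (-1)^r=\epsilon).
\]
We therefore extend $L_p(\varphi,s)$ to the other half of $\W$ by setting
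\begin{equation}\label{fe}
L_p(\varphi,s)=\tfrac14w(\varphi)(D\Nm\ff)^{1/2-s}L_p(\varphi^{-1},1-s)\qquad(s\in\W^\epsilon).
\end{equation}
On this half the only possible pole is at $s=0$, and
\begin{equation}\label{right}
L_p(\varphi,r)=(1-\varphi(\fp)^{-1}p^{2r-2})\,L^*(\varphi,r)\qquad(r\geq1,\ (-1)^r=\epsilon).
\end{equation}
Clearly $L_p(\varphi',s)=L_p(\varphi,s)$.

On $\W^-$ we have the Kubota--Leopoldt functions $\zeta_p(s)$ and $L_p(\varepsilon_F,s)$. At odd negative integers they are equal to $(1-p^{-s})\zeta(s)$ and $(1+p^{-s})L(\varepsilon_F,s)$. We extend them to $\W^+$ by $\frac12\zeta_p(1-s)$ and $\frac12D^{1/2-s}L_p(\varepsilon_F,1-s)$ respectively. For the trivial character $\mathbf 1$ of $F$ we then have
\begin{equation}\label{residue}
L_p(\mathbf 1,s)=\zeta_p(s)L_p(\varepsilon_F,s),\qquad
\mathrm{Res}_{s=1}L_p(\mathbf 1,s)=\Bigl(1-\frac1p\Bigr)L_p(\varepsilon_F,1).
\end{equation}

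\subsection{The $\Ll$-invariant}
Suppose that $\varphi$ is totally odd and $\varphi(\fp)=1$. By \eqref{left} and \eqref{right}, $L_p(\varphi,s)$ vanishes at $s=0$ and at $s=1$. Let $H/F$ be the extension cut out by $\varphi$ and let $\fP$ be a prime of $H$ above $\fp$, so that $H_\fP=F_\fp$. The $\varphi^{-1}$-eigenspace of $\oo_H[1/p]^\times\otimes K$ is a line, and a generator $u_\varphi$ has non-zero valuation at $\fP$. With $\log_p(p)=0$, one defines
\[
\Ll(\varphi)=-\frac{\log_p\Nm_{F_\fp/\Q_p}(u_\varphi)}{\ord_\fP(u_\varphi)}.
\]

\begin{theo}\label{GS}
We have $\Ll(\varphi)\neq0$ and $L_p'(\varphi,0)=\Ll(\varphi)L(\varphi,0)$.
\end{theo}

The first assertion is \cite[Proposition 2.13]{Gr81}, a consequence of the Baker--Brumer theorem. The second is the Gross--Stark formula \cite{DDP,DKV}. Combined with \eqref{fe} it gives
\begin{equation}\label{GSone}
L_p'(\varphi,1)=-\Ll(\varphi^{-1})\,L^*(\varphi,1).
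\end{equation}
Since $\psi^{-1}=\psi'$ has the same $L$-functions as $\psi$, it also gives $\Ll(\psi)=\Ll(\psi^{-1})$. We call this non-zero number $\Ll$.

Let $\lambda\colon G_F\to\Q_p$ be the logarithm of the cyclotomic character. As $\log_p(u_F)\ne0$, it spans $\mathrm{Hom}_{\mathrm{cont}}(G_F,\Q_p)$. Let $G_\fp$ be a decomposition group at $\fp$, and let $o\colon G_\fp\to\Q_p$ be the unramified homomorphism sending Frobenius to $1$.

\begin{lemma}\label{cohom}
The restriction map $H^1(F,K(\psi^{\pm1}))\to\mathrm{Hom}(G_\fp,K)$ is injective. If a class restricts to $x\lambda+yo$, then $y=-\Ll x$.
\end{lemma}
\begin{proof}
Let $H$ be cut out by $\psi$. A class is determined by its restriction $z\colon G_H\to K$, which is an eigenvector for $\mathrm{Gal}(H/F)$. Any such homomorphism is unramified outside $p$. If the class vanishes on $G_\fp$, then $z$ is unramified everywhere, and so it is zero.

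Now view $z$ as a homomorphism on the id\`ele class group, and let $\fP$ be the prime determined by $G_\fp$. For $u\in\oo_H[1/p]^\times\otimes K$, the sum of the local terms $z_{\mathfrak Q}(u)$ over $\mathfrak Q\mid p$ is zero. Take for $u$ the one of $u_\psi$, $u_{\psi^{-1}}$ whose character is inverse to that of $z$. All the terms are then equal, so $z_\fP(u)=0$. Under local reciprocity, $\lambda$ becomes $-\log_p\circ\Nm_{F_\fp/\Q_p}$ and $o$ becomes $\ord_\fP$. Hence $x\Ll+y=0$.
\end{proof}

\section{The $p$-adic Rankin $L$-function}
In this section we define the left-hand side of Theorem \ref{main}, and we compute one of its values exactly.

\subsection{Interpolation}
The roots of the Hecke polynomial of $g$ at $p$ are the two square roots of $\chi(\fp)$; we choose one of them. They are distinct, and $F$ is the only real quadratic field from which $g$ is induced. By \cite[Theorem 1.1]{BeDi}, the eigencurve is therefore \'etale over $\W$ at the chosen stabilization of $g$. We obtain a Hida family over a small closed disc $\U$ around $1\in\W$, on which we use the weight $k$ as a coordinate. We shall shrink $\U$ without further notice. The integers in $\U$ are congruent to $1$ modulo $p-1$; in particular they are odd.

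For a positive integer $k\in\U$, let $g_k$ be the newform attached to the member of weight $k$. Its level divides the level $N_g$ of $g$, its character is the character $\varepsilon_g$ of $g$, and $g_1=g$. The roots of its Hecke polynomial at $p$ are $\alpha(k)$ and $\beta(k)=\varepsilon_g(p)p^{k-1}/\alpha(k)$, where $\alpha$ is an analytic function on $\U$ with unit values. We have $\alpha(1)^2=\chi(\fp)=-\varepsilon_g(p)$. We define $h_l$ in the same way.

\begin{theo}[Hida]\label{hida}
Suppose that $S$ contains the primes dividing the levels of $g$ and $h$. There is a unique analytic function $L_p^S(k,l,s)$ on $\U\times\U\times\W$ such that, for all integers $k,l\in\U$ and $s$ with $1\leq l\leq s\leq k-1$ and $k\equiv l \pmod 4$,
\[
L_p^S(k,l,s)=\mathcal E(k,l,s)\,
\frac{(2\pi)^{k+l-2s}\,\Gamma(s)\Gamma(s-l+1)\,L^S(g_k\otimes h_l,s)}{\Gamma(k)\,L^S(\Ad g_k,1)}.
\]
Here, with $x$ running over the two roots of the Hecke polynomial of $h_l$ at $p$,
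\[
\mathcal E(k,l,s)=\Bigl(1-\frac{\beta(k)}{\alpha(k)}\Bigr)^{-1}\Bigl(1-\frac{\beta(k)}{p\alpha(k)}\Bigr)^{-1}
\prod_x\Bigl(1-\frac{p^{s-1}}{\alpha(k)x}\Bigr)\Bigl(1-\frac{\beta(k)x}{p^s}\Bigr).
\]
\end{theo}

See \cite[\S5]{Hi88}, \cite[\S3.6]{Das} or \cite[\S\S2.7, 7.7]{KLZ}. These references divide by the Petersson norm of $g_k$. Up to a non-zero constant and to Euler factors at $S$, which are analytic and invertible near $k=1$, this norm is $\pi^{-1}(4\pi)^{-k}\Gamma(k)L^S(\Ad g_k,1)$. Hida's function may have poles at the zeros of the congruence function of the first family, and by \'etaleness there is no such zero near $k=1$.

\begin{defin}\label{defLp}
Writing $L_\ell$ for the local factor of an Artin $L$-function, we set
\[
L_p(g,h,s)=L_p^S(1,1,s)\prod_{\ell\in S}\frac{L_\ell(g\otimes h,s)}{L_\ell(\Ad g,1)}.
\]
\end{defin}

This meromorphic function on $\W$ depends neither on $S$ nor on the stabilization of $h$. It differs from the functions in the references above and in \cite{RR} only by the elementary factors that distinguish their normalizations.

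\subsection{The exceptional point}
Take $h_l=g_l^*=g_l\otimes\varepsilon_g^{-1}$. Along $s=l$, one of the factors of $\mathcal E$ is the analytic function $1-\alpha(l)/\alpha(k)$, which vanishes for $k=l$. Dividing by it gives the improved $p$-adic $L$-function, which has a pole along $k=l$. The resulting formula is due to Hida \cite{Hi04}; see also \cite{Das} and \cite[\S2]{RR}. We give the computation because we need the exact constant.

\begin{prop}\label{improved}
We have $L_p(g,g^*,1)=-(1-p^{-1})\,\alpha'(1)/\alpha(1)$.
\end{prop}
\begin{proof}
Let $N=N_g\prod_{\ell\in S}\ell^2$ and $\delta_S=\prod_{\ell\in S}(1-\ell^{-1})$. Let $g_k^S\in S_k(N,\varepsilon_g)$ be obtained from $g_k$ by removing the Fourier coefficients whose index is not prime to $N$. Let $\pr$ be the orthogonal projector of $S_k(N,\varepsilon_g)$ onto the $g_k$-isotypic part. For an even integer $r\geq0$, put
\begin{align*}
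E_r(z,s)&=\sum_{(c,d)\neq(0,0)}\frac{y^s}{(cz+d)^r|cz+d|^{2s}},\\
E_{r,N}(z,s)&=\sum_{\substack{c,d\in\Z\\(d,N)=1}}\frac{y^s}{(cNz+d)^r|cNz+d|^{2s}}
=N^{-s}\sum_{t\mid N}\frac{\mu(t)}{t^{r+s}}E_r(Nz/t,s).
\end{align*}
For $G\in S_{k-r}(N,\varepsilon_g)$, Rankin's method \cite{Sh76} gives
\begin{equation}\label{rankinQ}
\int_{\Gamma_0(N)\backslash\mathfrak H}\overline{g_k^S}\,G\,E_{r,N}(z,s)\,y^{k-2}dx\,dy
=\frac{2\,\Gamma(s+k-1)}{(4\pi)^{s+k-1}}\,\zeta^S(r+2s)\sum_n\frac{\overline{a_n(g_k^S)}\,a_n(G)}{n^{s+k-1}}.
\end{equation}

First let $r=0$. The residue of $E_{0,N}$ at $s=1$ is $\pi\delta_S/N$. For $(n,N)=1$ we have $a_n(\pr G)=a_1(\pr G)a_n(g_k)$. Applying \eqref{rankinQ} to $\pr G$ and taking residues, we find
\begin{equation}\label{pet}
\int_{\Gamma_0(N)\backslash\mathfrak H}\overline{g_k^S}\,G\,y^{k-2}dx\,dy
=\frac{2N\,\Gamma(k)}{\pi(4\pi)^k}\,L^S(\Ad g_k,1)\,a_1(\pr G).
\end{equation}

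Next let $r=k-l>0$ be divisible by $4$, and let $E_r(z)$ be the holomorphic Eisenstein series of level one with constant term $1$. The function $\pi^{-s}\Gamma(s+r)E_r(z,s)$ is invariant under $s\mapsto1-r-s$, and $2\Gamma(r)\zeta(r)=(2\pi)^r\zeta(1-r)$. Hence
\[
E_{r,N}(z,1-r)=\pi\,2^rN^{r-1}\zeta(1-r)\,\widetilde E_r(z),\qquad
\widetilde E_r(z)=\sum_{t\mid N}\frac{\mu(t)}{t}E_r(Nz/t).
\]
We evaluate \eqref{rankinQ} at $G=g_l^S$ and $s=1-r$, and we use \eqref{pet}. As $L^S(g_k^*\otimes g_l,s)=L^S(g_k\otimes g_l^*,s)$, Theorem \ref{hida} yields
\begin{equation}\label{impform}
L_p^S(k,l,l)=\mathcal E(k,l,l)\,N^r\,\zeta(1-r)\,a_1\bigl(\pr(g_l^S\widetilde E_r)\bigr).
\end{equation}

Let $e$ be the ordinary projector. Then $a_1(\pr G)=(1-\beta(k)/\alpha(k))\,a_1(e\pr G)$. By Hida theory, for almost all $k$ the projector onto the $g_k$-isotypic part of the ordinary forms is given by a fixed polynomial in the Hecke operators, with coefficients meromorphic on $\U$. Let $k_0\in\U$ be an integer which is not a pole of these coefficients. For large $k$ near $k_0$, the linear form $G\mapsto a_1(\pr G)$ is thus uniformly bounded for the supremum norm on $q$-expansions.

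Now let $k$ and $l$ tend to $k_0$ in $\U$, with $4\mid r$ and with $l$ and $r$ tending to $+\infty$ in $\mathbb R$. Then $g_l^S\widetilde E_r-\delta_Sg_k^S$ tends to $0$, so the last factor in \eqref{impform} tends to $\delta_S$. All the factors of $\mathcal E(k,l,l)$ other than $1-\alpha(l)/\alpha(k)$ tend to $1$. Moreover
\[
r^{-1}\bigl(1-\alpha(l)/\alpha(k)\bigr)\to\alpha'(k_0)/\alpha(k_0),\qquad r\,\zeta(1-r)\to-(1-p^{-1}).
\]
Therefore $L_p^S(k_0,k_0,k_0)=-\delta_S(1-p^{-1})\alpha'(k_0)/\alpha(k_0)$. Both sides are analytic in $k_0$, so the equality also holds at $k_0=1$. Finally, the product in Definition \ref{defLp} equals $\delta_S^{-1}$ at $s=1$.
\end{proof}

\section{Hilbert modular forms}
We now pass to $\GL_2$ over $F$. We introduce two Eisenstein series, express $L(g_k\otimes h,s)$ in terms of their product, and then isolate the base change of $g_k$ among the ordinary cusp forms.

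For $k\geq3$ in $\U$, let $f_k$ be the Hilbert newform attached to the base change of $g_k$ to $F$, twisted by $\chi'^{-1}$. It is cuspidal, because a form of weight at least two is not induced from a real quadratic field. As $\varepsilon_g|_{G_F}=\chi\chi'$, its central character is $\psi$. We fix $S$ as in Theorem \ref{hida}; it contains the primes dividing $D$. We also fix an ideal $\fn$ whose prime divisors are exactly the primes above $S$, and which is divisible by the conductors of $\chi$, $\chi'$, $\eta$, $\eta'$ and of all the $f_k$.

\subsection{Eisenstein series}
Let $\A$ be the ring of ad\`eles of $F$, $\fd$ the different, and $\mathbf e$ the standard character of $\A/F$. Let $B$ be the upper triangular Borel subgroup of $\GL_2$, and let $K_0(\fn)$ be the usual open compact subgroup. Let $\xi$ be a character of sign $(-1)^k$ whose conductor divides $\fn$. We denote by $M_k(\fn,\xi)$ the space of holomorphic automorphic forms on $\GL_2(\A)$ of parallel weight $k$ and central character $\xi$, on which $\left(\begin{smallmatrix}*&*\\ *&d\end{smallmatrix}\right)\in K_0(\fn)$ acts by $\prod_{v\mid\fn}\xi_v(d)$. The subspace of cusp forms is $S_k(\fn,\xi)$. For $y_\infty\gg0$ we have the Fourier expansion \cite[\S2]{Sh78}
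\[
\Phi\begin{pmatrix}y&x\\0&1\end{pmatrix}
=|y|^{k/2}\Bigl(c_0(y,\Phi)+\sum_{\nu\gg0}c(\nu y\fd,\Phi)\,e^{-2\pi\mathrm{Tr}(\nu y_\infty)}\mathbf e(\nu x)\Bigr),
\]
where $c(\fa,\Phi)=0$ unless $\fa$ is integral. We put $\|\Phi\|=\sup_{\fa\neq0}|c(\fa,\Phi)|_p$. The operators $T(\fl)$ for $\fl\nmid\fn p$, the operator $U(\fp)$, and the ordinary projector $e=\lim U(\fp)^{n!}$ do not increase $\|\cdot\|$.

Let $m\geq3$, and let $\varphi$ have sign $(-1)^m$ and conductor dividing $\fn$. By \cite[Proposition 3.4]{Sh78} (see also \cite[Proposition 2.1]{DDP}) there is a form $G_{m,\varphi}\in M_m(\fn,\varphi)$ with
\[
c_0(y,G_{m,\varphi})=\tfrac14L^S(\varphi,1-m),\qquad
c(\fa,G_{m,\varphi})=\sum_{\fb\mid\fa,\ (\fb,\fn)=1}\varphi(\fb)\Nm\fb^{m-1}.
\]

The second Eisenstein series is attached to the cusps at infinity. Let $\Psi_{k,\xi}$ be the function supported on $B(\A)K_0(\fn)\mathrm{SO}(2)^2$ which transforms on the right like the elements of $M_k(\fn,\xi)$, and whose value at $\left(\begin{smallmatrix}a&*\\0&d\end{smallmatrix}\right)$ is $|a/d|^{k/2}\xi(d)$. For $k\geq3$ we set
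\[
E_{k,\xi}(\,\cdot\,)=L^{*,S}(\xi^{-1},k)\sum_{\gamma\in B(F)\backslash\GL_2(F)}\Psi_{k,\xi}(\gamma\,\cdot\,)\ \in M_k(\fn,\xi).
\]

\begin{lemma}\label{eis}
\begin{itemize}
\item[i)] The constant term of $E_{k,\xi}$ along $B$ is $L^{*,S}(\xi^{-1},k)\Psi_{k,\xi}$.
\item[ii)] We have $\|E_{k,\xi}\|\leq1$. For all primes $\fl\nmid\fn$, including $\fp$, the form $E_{k,\xi}$ is an eigenvector of $T(\fl)$ with eigenvalue $1+\xi(\fl)\Nm\fl^{k-1}$.
\item[iii)] There is an ideal $\fa_\xi\mid\fn$, independent of $k$, such that $c(\fa_\xi,E_{k,\xi})$ is a $p$-adic unit.
\end{itemize}
\end{lemma}
\begin{proof}
By the Bruhat decomposition, the Fourier coefficients are products of the local integrals
\[
I_v(y)=\int_{F_v}\Psi_{k,\xi,v}\begin{pmatrix}0&-1\\1&x\end{pmatrix}\mathbf e_v(-xy)\,dx.
\]
At a real place the first factor of the integrand is $(x+i)^{-k}$. The integral is $(-2\pi i)^ky^{k-1}e^{-2\pi y}/\Gamma(k)$ for $y>0$, and it is zero for $y\leq0$. The vanishing at $y=0$ proves i). Giving volume one to the local rings of integers, we also obtain
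\[
c(y\fd,E_{k,\xi})=(-1)^kD^{-1/2}L^S(\xi^{-1},k)\prod_{v<\infty}|y|_v^{1-k}\xi_v(y)I_v(y).
\]
Let $v$ be finite with norm $q$, and put $j=\ord_v(y\fd)\geq0$. For $|x|>1$, the first factor of the integrand is $|x|^{-k}\xi_v(x)$ if $x^{-1}\in\fn_v$, and $0$ otherwise. For $|x|\leq1$ it is $1$ if $v\nmid\fn$, and $0$ otherwise. If $v\nmid\fn$, the factor at $v$ is therefore
\[
(1-\xi(v)^{-1}q^{-k})\sum_{i=0}^j\bigl(\xi(v)q^{k-1}\bigr)^i.
\]
If $n=\ord_v(\fn)>0$, then
\[
I_v(y)=\sum_{i\geq n}q^{-ik}\int_{|x|=q^i}\xi_v(x)\mathbf e_v(-xy)\,dx.
\]
Let $t$ be the maximum of $1$ and the exponent of the conductor of $\xi_v$. The integrals in the last sum are $p$-integral, as $q$ is prime to $p$, and they vanish for $i>j+t$. This proves ii). For $i=j+t$ the integral is a power of $q$ times a root of unity and, if $\xi_v$ is ramified, a primitive Gauss sum. It is thus a $p$-adic unit. Taking $j=n-t$ at each $v\mid\fn$ proves iii).
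\end{proof}

\subsection{A Rankin--Selberg integral}
Let $V_k\neq0$ be the $f_k$-isotypic part of $S_k(\fn,\psi)$. From now on $\pr$ denotes the orthogonal projector of $M_k(\fn,\psi)$ onto $V_k$. The point of the next lemma is that the contribution of the bad primes does not depend on $\eta$ or $m$, so that we never have to compute it.

\begin{lemma}\label{RS}
There are forms $w_k\in V_k$, depending only on $f_k$ and $\fn$, with the following property. Let $m\geq3$, and let $\eta$ be any character of conductor dividing $\fn$ such that $\chi\eta$ has sign $(-1)^m$. Put $\xi=(\chi'\eta)^{-1}$. Then, for $k>2m+4$,
\[
\pr\bigl(G_{m,\chi\eta}\,E_{k-m,\xi}\bigr)=L^{*,S}\bigl(g_k\otimes\theta(\eta),k-m\bigr)\,w_k.
\]
\end{lemma}
\begin{proof}
Note that $\xi$ has sign $(-1)^{k-m}$ and that $\chi\eta\xi=\psi$. Let $\Phi\in V_k$. Unfolding $E_{k-m,\xi}$ gives
\[
\langle G_{m,\chi\eta}E_{k-m,\xi},\Phi\rangle
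=C_k\,L^{*,S}(\chi'\eta,k-m)\sum_\fa c(\fa,G_{m,\chi\eta})\,\overline{c(\fa,\Phi)}\,\Nm\fa^{1-k},
\]
where $C_k$ is $\Gamma(k-1)^2(4\pi)^{2-2k}\Nm\fd^{k-1}$ times a volume depending only on $\fn$. The series converges absolutely. We have $c(\fa,G_{m,\chi\eta})=1$ for $\fa\mid\fn^\infty$, and both sets of coefficients are multiplicative away from $\fn$. Let $\bar f_k=f_k\otimes\psi^{-1}$ be the form with conjugate coefficients. By Rankin's identity for Euler products \cite[Lemma 1]{Sh76}, the series is equal to
\[
\Bigl(\sum_{\fa\mid\fn^\infty}\overline{c(\fa,\Phi)}\,\Nm\fa^{1-k}\Bigr)
\frac{L^S(\bar f_k,k-1)\,L^S(\bar f_k\otimes\chi\eta,k-m)}{L^S(\chi'\eta,k-m)}.
\]
Now $\bar f_k\otimes\chi\eta$ is the base change of $g_k$ twisted by $\eta$, so its $L$-function is that of $g_k\otimes\theta(\eta)$. It remains to define $w_k$ by
\[
\langle w_k,\Phi\rangle=C_k\,L^S(\bar f_k,k-1)\sum_{\fa\mid\fn^\infty}\overline{c(\fa,\Phi)}\,\Nm\fa^{1-k}\qquad(\Phi\in V_k).\qedhere
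\]
\end{proof}

\subsection{The family through the Eisenstein point}
Let $\Lambda=\oo_K[[1+p\Z_p]]$. Consider the spaces $eS_k(\fn\fp,\psi)$ for $k\geq3$ with $k\equiv1\pmod{p-1}$, on which $\Lambda$ acts through the weight. Let $\T$ be the $\Lambda$-algebra of endomorphisms of their product generated by $U(\fp)$ and the $T(\fl)$, $\fl\nmid\fn p$. These operators are semisimple, since ordinary forms of weight $k\geq 3$ are old at $\fp$. Hence $\T$ is reduced. It is finite over $\Lambda$ by \cite[\S1]{Wi}, and its $\Lambda$-torsion is supported at finitely many weights $k\geq3$.

Put $\T_\U=\T\otimes_\Lambda\oo(\U)$. The eigenvalues of the ordinary stabilizations of the $f_k$ are analytic in $k$, and they define a homomorphism of $\oo(\U)$-algebras
\[
\mathbf f\colon\T_\U\to\oo(\U),\qquad \mathbf f(U(\fp))=\alpha(k)^2/\alpha(1)^2.
\]
Its specialization at $k=1$ is the point $x$ given by $T(\fl)\mapsto1+\psi(\fl)$ and $U(\fp)\mapsto1$. Let $(R,\fm)$ be the completed local ring of $\T_\U$ at $x$. It is reduced, finite and flat over $K[[X]]$, where $X=k-1$.

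\begin{prop}\label{etale}
We have $R=K[[X]]$ and $\alpha'(1)/\alpha(1)=\Ll/4$.
\end{prop}
\begin{proof}
The ring $R[1/X]$ is a product of fields. By \cite[Theorems 2.2.1 and 2.2.2]{Wi} there is a representation
\[
\rho=\begin{pmatrix}a&b\\c&d\end{pmatrix}\colon G_F\to\GL_2(R[1/X]),
\]
irreducible over each of these fields, such that $\tr\rho(\mathrm{Frob}_\fl)=T(\fl)$ and $\det\rho=\psi\kappa$, where $\kappa=\exp(X\lambda)$. Its restriction to $G_\fp$ stabilizes a line. The action on the quotient is the unramified character $\delta$ with $\delta(\mathrm{Frob}_\fp)=U(\fp)$. As $\psi$ is trivial on $G_\fp$, the action on the line is $\kappa\delta^{-1}$. The representation comes from a continuous action on a finitely generated $\T$-module. Consequently its trace takes values in $R$, the modules below are finitely generated, and the cocycles below are continuous.

Choose the basis so that a complex conjugation $\tau$ acts by $\mathrm{diag}(1,-1)$. From $2a(\sigma)=\tr\rho(\sigma)+\tr\rho(\sigma\tau)$ and $\tr\rho\equiv1+\psi$ we see that $a$ and $d$ take values in $R$, and that $a\equiv1$ and $d\equiv\psi$ modulo $\fm$. Let $\mathcal B$ and $\mathcal C$ be the $R$-modules generated by the values of $b$ and of $c$.

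We claim that $\mathcal B$ is generated by $b(G_\fp)$. Let $\nu$ be a linear form on $\mathcal B/\fm\mathcal B$ which kills $b(G_\fp)$. Then $\psi^{-1}\cdot(\nu\circ b)$ is a cocycle with values in $K(\psi^{-1})$, and by Lemma \ref{cohom} it is a coboundary. It vanishes at $\tau$, so it is zero, and $\nu=0$. The claim follows from Nakayama's lemma. In the same way $\mathcal C$ is generated by $c(G_\fp)$.

By irreducibility, it follows that neither $b$ nor $c$ vanishes identically on $G_\fp$ in any factor of $R[1/X]$. So the stable line is never a coordinate axis, and after rescaling the basis we may assume that it is spanned by $(1,1)$. On $G_\fp$ we then have $a+b=c+d=\kappa\delta^{-1}$ and $a+d=\kappa\delta^{-1}+\delta$, that is,
\begin{equation}\label{bc}
b=\kappa\delta^{-1}-a,\qquad c=a-\delta.
\end{equation}
By the claim, $\mathcal B$ and $\mathcal C$ are contained in $\fm$. Hence $a$ is a character of $G_F$ modulo $\fm^2$, so $a\equiv1+Y\lambda$ for some $Y\in\fm/\fm^2$, and $d\equiv\psi\kappa a^{-1}$. Put $Z=U(\fp)-1$, so that $\delta\equiv1+Zo$. As $R$ is generated over $K[[X]]$ by $U(\fp)$ and the traces of $\rho$, the space $\fm/\fm^2$ is spanned by $X$, $Y$ and $Z$.

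Modulo $\fm^2$, the functions $\psi^{-1}b$ and $c$ are cocycles with values in $(\fm/\fm^2)(\psi^{-1})$ and $(\fm/\fm^2)(\psi)$. By \eqref{bc} their restrictions to $G_\fp$ are $(X-Y)\lambda-Zo$ and $Y\lambda-Zo$. Lemma \ref{cohom} gives
\[
Z=\Ll\,(X-Y)=\Ll\,Y\qquad\text{in }\fm/\fm^2.
\]
As $\Ll\neq0$, we get $Y=X/2$ and $Z=\Ll X/2$. Thus $\fm=XR$ and $R=K[[X]]$. Applying $\mathbf f$ to $Z=\Ll X/2$ gives $2\alpha'(1)/\alpha(1)=\Ll/2$.
\end{proof}

\begin{coro}\label{isolate}
There is a polynomial $t$ in $U(\fp)$ and finitely many $T(\fl)$, with coefficients in $\oo(\U)$, such that $t(x)=1$ and, for every integer $k\geq3$ in $\U$, its specialization $t_k$ satisfies
\[
t_k\,e\,\Phi=e\pr\Phi\qquad(\Phi\in S_k(\fn,\psi)).
\]
\end{coro}
\begin{proof}
By Proposition \ref{etale}, the kernel $I$ of $\mathbf f$ vanishes after localization at $x$. So there is $t\in\T_\U$ with $tI=0$ and $t(x)\neq0$. After shrinking $\U$ and dividing by $\mathbf f(t)$, we have $\mathbf f(t)=1$. A system of eigenvalues of weight $k$ other than that of $f_k$ is non-zero on $I$, and therefore it vanishes on $t$. We conclude by semisimplicity and strong multiplicity one.
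\end{proof}

\section{The proof of the factorization formula}\label{secproof}
We shall deduce the theorems of the introduction from a congruence for the critical values of $g_k\otimes h$. We keep $S$ and $\fn$ fixed and put $k_n=1+4(p-1)p^n$. This sequence tends to $1$ in $\W$ and to $+\infty$ in $\mathbb R$.

\begin{theo}\label{cong}
There is a sequence $\gamma_n\in\C_p$, depending only on the family $g_k$ and on $\fn$, with the following property. Let $\eta$ be any character of mixed signature such that the conductors of $\eta$ and $\eta'$ divide $\fn$, and let $L_p^S(k,l,s)$ be the function attached to $g$ and $\theta(\eta)$. Then, for every integer $m\geq3$,
\[
\lim_{n\to\infty}\gamma_n\,L_p^S(k_n,1,k_n-m)=L_p^S(\chi\eta,1-m)\,L_p^S(\chi'\eta,1-m).
\]
\end{theo}

Before proving it, we show that it implies our main results.

\begin{proof}[Proof of Theorems \ref{main} and \ref{mainad}]
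Theorem \ref{cong} applies, with the same sequence $\gamma_n$, to the given form $h$ and to $g^*=\theta(\chi^{-1})$. In both cases $L_p^S(k_n,1,k_n-m)$ tends to $L_p^S(1,1,1-m)$. Propositions \ref{improved} and \ref{etale} give
\begin{equation}\label{valone}
L_p(g,g^*,1)=-\tfrac14(1-p^{-1})\,\Ll\neq0.
\end{equation}
The integers $1-m$ accumulate at every integer point of $\W$. So for $g^*$ there is an $m\geq 3$ with $L_p^S(1,1,1-m)\neq0$, and it follows that $\gamma_n$ converges to some $\gamma\in\C_p$. For both forms we conclude that
\[
\gamma\,L_p^S(1,1,s)=L_p^S(\chi\eta,s)\,L_p^S(\chi'\eta,s)
\]
at all the points $s=1-m$, and hence on every component of $\W$. We put back the Euler factors at $S$, using \eqref{artin}. With $P=\gamma\prod_{\ell\in S}L_\ell(\Ad g,1)$ we obtain
\[
P\,L_p(g,h,s)=L_p(\chi\eta,s)L_p(\chi'\eta,s),\qquad
P\,L_p(g,g^*,s)=L_p(\mathbf 1,s)L_p(\psi,s).
\]
Let $s$ tend to $1$ in the second identity. By \eqref{residue}, \eqref{GSone} and \eqref{valone},
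\[
-\tfrac14(1-p^{-1})\,\Ll\,P=-(1-p^{-1})\,L_p(\varepsilon_F,1)\,\Ll\,\frac{L(\psi,1)}{4\pi^2}.
\]
As $\Ll\neq0$, this says that $P=P(g)$, which proves Theorem \ref{main}. Theorem \ref{mainad} follows from the second identity and \eqref{residue}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cong}]
Replacing $\eta$ by $\eta'$ changes neither $h=\theta(\eta)$ nor the right-hand side, because $\chi\eta'=(\chi'\eta)'$ and $\chi'\eta'=(\chi\eta)'$. So we may assume that $\chi\eta$ has sign $(-1)^m$. We take $n$ large and write $k=k_n$, $r=k-m$ and $\xi=(\chi'\eta)^{-1}$. All limits are $p$-adic. Put
\[
z_n=L^{*,S}(\psi^{-1},k),\qquad A_n=\tfrac14\,L^S(\chi\eta,1-m)\,L^{*,S}(\chi'\eta,r).
\]
The Euler factors in \eqref{right} tend to $1$, and $1-m$ is not a pole. Hence
\begin{equation}\label{limits}
z_n\to L_p^S(\psi^{-1},1)=0,\qquad A_n\to A:=\tfrac14\,L^S(\chi\eta,1-m)\,L_p^S(\chi'\eta,1-m).
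\end{equation}

The constant term of a product of holomorphic forms is the product of their constant terms. By Lemma \ref{eis} i), the constant term of $G_{m,\chi\eta}E_{r,\xi}$ along $B$ is thus $A_n\Psi_{k,\psi}$, while that of $E_{k,\psi}$ is $z_n\Psi_{k,\psi}$. Therefore
\[
\Phi_n=z_n\,G_{m,\chi\eta}\,E_{r,\xi}-A_n\,E_{k,\psi}
\]
is a cusp form in $S_k(\fn,\psi)$. By Lemma \ref{RS},
\begin{equation}\label{prPhi}
\pr\Phi_n=z_n\,L^{*,S}(g_k\otimes h,r)\,w_k.
\end{equation}

The form $G_{m,\chi\eta}$ does not depend on $n$. The constant coefficient of $E_{r,\xi}$ converges, and its other coefficients are integral. So $\|G_{m,\chi\eta}E_{r,\xi}\|$ is bounded, and \eqref{limits} shows that
\[
\|\Phi_n+A_nE_{k,\psi}\|\to0.
\]
We apply the operators $t_ke$ of Corollary \ref{isolate}, which are bounded uniformly in $k$. The form $eE_{k,\psi}$ has eigenvalue $1$ for $U(\fp)$ and eigenvalue $1+\psi(\fl)\Nm\fl^{k-1}$ for $T(\fl)$. Hence $t_k$ acts on it by a scalar $\tau_n$ which tends to $t(x)=1$, and
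\[
\|e\pr\Phi_n+\tau_nA_n\,eE_{k,\psi}\|\to0.
\]
Let $\fa=\fa_\psi$ be the ideal of Lemma \ref{eis} iii); it is prime to $p$. The projector $e$ multiplies the $\fa$-th coefficient of $\pr\Phi_n$ by $(1-\beta(k)^2/\alpha(k)^2)^{-1}$, and that of $E_{k,\psi}$ by $(1-p^{2k-2})^{-1}$. Both factors tend to $1$, and $c(\fa,E_{k,\psi})$ is a unit. With \eqref{prPhi} we get
\begin{equation}\label{key}
-z_n\,\frac{c(\fa,w_k)}{c(\fa,E_{k,\psi})}\,L^{*,S}(g_k\otimes h,r)\to A.
\end{equation}

It remains to insert the interpolation formula. By Theorem \ref{hida},
\[
L_p^S(k,1,r)=\mathcal E(k,1,r)\,\frac{(2\pi)^{k+1}}{\Gamma(k)\,L^S(\Ad g_k,1)}\,L^{*,S}(g_k\otimes h,r).
\]
The roots of the Hecke polynomial of $h$ at $p$ are the square roots of $\eta(\fp)$, and
\[
\beta(k)^2p^{-2r}=\chi(\fp)^2\alpha(k)^{-2}p^{2m-2}\to\chi(\fp)\,p^{2m-2}.
\]
The other factors of $\mathcal E(k,1,r)$ tend to $1$. So $\mathcal E(k,1,r)$ tends to $1-\chi\eta(\fp)p^{2m-2}$, which is the Euler factor in \eqref{left}. We now set
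\[
\gamma_n=-4\,z_n\,\frac{c(\fa,w_k)}{c(\fa,E_{k,\psi})}\cdot\frac{\Gamma(k)\,L^S(\Ad g_k,1)}{(2\pi)^{k+1}}.
\]
This number depends neither on $\eta$ nor on $m$. By \eqref{key},
\[
\gamma_nL_p^S(k,1,r)\to4\bigl(1-\chi\eta(\fp)p^{2m-2}\bigr)A=L_p^S(\chi\eta,1-m)\,L_p^S(\chi'\eta,1-m).\qedhere
\]
\end{proof}

\section{Relation with units and with the symmetric square}\label{secunits}
We end with some consequences of Theorem \ref{main}. Since $L_p(g,h,s)$ interpolates no complex value, its definition does not even show that it is non-zero.

\begin{coro}
The function $L_p(g,h,s)$ does not vanish identically on any component of $\W$. Moreover $P(g)L_p(g,h,s)=P(h)L_p(h,g,s)$.
\end{coro}
\begin{proof}
The values \eqref{left} and \eqref{right} are non-zero for $m,r\geq2$. The second assertion follows from $\chi\eta'=(\chi'\eta)'$.
\end{proof}

Let $\varphi_+$ be the totally even character and $\varphi_-$ the totally odd character among $\chi\eta$ and $\chi'\eta$. They take the same value at $\fp$.

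\begin{coro}\label{atone}
Suppose that $\varphi_+\neq\mathbf 1$. Then
\[
L_p(g,h,1)=\frac{1-\varphi_-(\fp)^{-1}}{4}\cdot\frac{L(\varphi_-,1)}{L(\psi,1)}\cdot\frac{L_p(\varphi_+,1)}{L_p(\varepsilon_F,1)}.
\]
If $\varphi_-(\fp)=1$, this value is zero and
\[
L_p'(g,h,1)=-\frac{\Ll(\varphi_-^{-1})}{4}\cdot\frac{L(\varphi_-,1)}{L(\psi,1)}\cdot\frac{L_p(\varphi_+,1)}{L_p(\varepsilon_F,1)}.
\]
\end{coro}
\begin{proof}
Combine Theorem \ref{main} with \eqref{right} and \eqref{GSone}.
\end{proof}

The conjecture of Darmon, Lauder and Rotger \cite{DLR} expresses such values as a $2\times2$ determinant of $p$-adic logarithms of units, divided by the logarithm of a unit attached to $g$. If $\varphi_+(\fp)\neq1$, Corollary \ref{atone} says that $\log_p(u_F)L_p(g,h,1)$ is a non-zero algebraic multiple of $L_p(\varphi_+,1)$. Up to algebraic factors, the problem for these pairs is therefore the $p$-adic Stark conjecture at $s=1$ for $\varphi_+$, which we do not prove. When $\varphi_+$ is quadratic we can go further. Let $M$ be the totally real quartic field that it cuts out, which need not be Galois over $\Q$, and let $R_p(M)$ be its $p$-adic regulator. Applying Colmez's residue formula \cite{Col} to $M$ and to $F$, we find for $\varphi_+(\fp)=-1$ that
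\[
L_p(g,h,1)=C\,\frac{R_p(M)}{\log_p(u_F)^2}\qquad\text{with }C\in\Qb^\times.
\]

Finally, by Dasgupta's theorem \cite{Das}, the quotient $L_p(g,g^*,s)/\zeta_p(s)$ is the weight one specialization of the two-variable symmetric square $p$-adic $L$-function of the family $g_k$, suitably twisted and normalized. Theorem \ref{mainad} identifies this specialization with $L_p(\varepsilon_F,s)L_p(\psi,s)/P(g)$.

\end{document}
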